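# Thermodynamics of stationary states of general fluids in a heat flow: entropy and the second law at finite rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much of equilibrium thermodynamics survives when a fluid conducts a large heat flux? The relation $dU=T^*dS^*-p\,dV$ is known to hold for the ideal gas and to fail for the van der Waals gas, and the accompanying second laws only compare stationary states. We treat all one-component, single-phase fluids within irreversible thermodynamics at uniform pressure. The net heat has an integrating factor if and only if the isobars are straight in the enthalpy–volume plane. $S^*$ is then an explicit nonlinear mean of the local entropy. Between two plates, the Clausius inequality holds for every finite-rate driving if and only if, in addition, $n\kappa/c_p$ depends on pressure alone. At fixed plate temperatures we prove the minimum work principle for fluids that satisfy neither condition, including the sufficiently dilute van der Waals gas at any temperature ratio. For the ideal gas the proof also determines the parameter of the zeroth law and gives exponential relaxation. Two counterexamples mark the limits of this principle.

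## I. Introduction

Equilibrium thermodynamics owes its power to two facts. Heat divided by temperature is the differential of a function of state, and the same function bounds the outcome of processes performed at any rate [1].

Both facts have long been sought for stationary states [2–7]. Exact inequalities exist for stochastic and diffusive systems, but they concern a renormalized heat or work [3–5]. For heat conduction, the extended Clausius relation and the global thermodynamics of Nakagawa and Sasa are expansions in the temperature difference [6,7].

Hołyst, Makuch, Maciołek and Żuk [8] went beyond such expansions. They derived $dU=T^*dS^*-p\,dV$ for the ideal gas in an arbitrary heat flow and left interacting systems open. Reference [9] observed that an integrating factor requires $p$ to be a function of $U$ and $V$, and showed that this fails for a van der Waals gas. The theory has since been developed with additional parameters of state [9,10]. Its second law takes two forms: a minimum principle in which a ratio $r$ of nonequilibrium temperatures is prescribed [8], and an inequality for the direction in which a released wall moves [11]. Neither bounds the heat or work of a process in which the temperature profile lags behind the driving.

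A separate line of work seeks Lyapunov functionals. Ball and Knowles [12] found one for bodies whose heat flux, in material coordinates, does not depend on deformation. For compressible fluids, candidate functionals are discussed in Ref. [13], and unconditional stability has been proved for nearly uniform boundary temperatures [14].

Here we find all fluids for which $S^*$ exists, and all fluids for which it obeys the Clausius inequality under arbitrary driving. We then prove a finite-rate second law at fixed plate temperatures that also covers fluids without $S^*$. The inequalities involve only the measured work and net heat, and none is truncated in the temperature difference. We illustrate them with the system of Ref. [8], an ideal gas divided by a movable wall.

## II. Fluid in heat flow

Let $u$, $v=1/n$, $s$ and $h=u+pv$ be the energy, volume, entropy and enthalpy per particle. We assume local equilibrium [15], with a smooth fundamental relation $h(s,p)$, so that

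$$T=h_s>0,\qquad v=h_p>0. \tag{1}$$

Variables used as subscripts denote partial derivatives, except in the heat capacities $c_p$ and $c_v$. The states lie in an open single-phase region whose isobars and isentropes are connected. They are thermodynamically stable: $u(s,v)$ has a positive definite Hessian and lies strictly above its tangent planes. In particular $h_{ss}=T/c_p>0$. The heat conductivity $\kappa(T,p)$ is smooth and positive.

We place $N$ particles between plates of area $A$ at $z=0$ and $z=L(t)$, with temperatures $T_1$ and $T_2$. All fields depend on $z$ and $t$ only. As in the derivation of the first law in Ref. [8], the pressure $p(t)$ is uniform and viscous heating is neglected. This is the low Mach number limit [16]. The driving must be slow compared with the passage of sound, but it may be fast compared with heat diffusion. A *process* is a smooth solution of this model.

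We label the layers of fluid by the fraction of particles to their left,

$$x=\frac AN\int_0^z n\,dz',\qquad \langle f\rangle\equiv\int_0^1f\,dx. \tag{2}$$

The label moves with the fluid. The energy balance $nT\,Ds/Dt=(\kappa T_z)_z$ therefore becomes

$$Ts_t=(KT_x)_x,\qquad K(T,p)=(A/N)^2\,n\kappa, \tag{3}$$

with $T=T_1$ at $x=0$ and $T=T_2$ at $x=1$. Since $T_x=(T/c_p)s_x$, this is a diffusion equation for $s$ without a source. By the maximum principle, $s$ stays between the extremes of its initial and boundary values.

A stationary state is specified by $T_1,T_2,p$. Its temperature profile $\theta(x,p)$, with $\theta'\equiv\theta_x$, obeys

$$K(\theta,p)\,\theta'=j,\qquad j=\int_{T_1}^{T_2}K(T,p)\,dT. \tag{4}$$

We denote its other fields by $\bar s$, $\bar v$ and $\bar u$.

## III. The first law at finite rate

The total energy, volume and enthalpy are $U=N\langle u\rangle$, $V=N\langle v\rangle$ and $H=U+pV$. Averaging $u_t=Ts_t-pv_t$ gives

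$$\frac{dU}{dt}=q-p\frac{dV}{dt},\qquad q=N\langle Ts_t\rangle=N\,[KT_x]_0^1. \tag{5}$$

Here $q$ is the sum of the heat rates entering through the two plates. The net heat of a process is $Q=\int q\,dt$, and the work done on the fluid is $W=-\int p\,dV$. In the quasistatic limit we recover the form studied in Ref. [8],

$$\text{đ}Q=dU+p\,dV=dH-V\,dp. \tag{6}$$

## IV. Fluids whose net heat has a potential

*The net heat has an integrating factor if and only if $v$ is an affine function of $h$ on every isobar. Equivalently,*

$$h(s,p)=\varphi(p)\,\sigma(s)+\psi(p),\qquad\varphi>0. \tag{7}$$

*The condition is necessary even if only states of the slab near equilibrium are considered. It is sufficient for any vessel, any conductivity and any heat flux.*

We begin with necessity. If $\text{đ}Q=T^*dS^*$, then $\text{đ}Q\wedge d(\text{đ}Q)=0$. By Eq. (6) this three-form equals $-dH\wedge dV\wedge dp$. Hence the Jacobian $J=\partial(H,V)/\partial(T_1,T_2)$ at fixed $p$ must vanish.

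By Eq. (4), the stationary average of a local quantity is $\langle f\rangle=j^{-1}\int_{T_1}^{T_2}fK\,dT$. With the indices 1 and 2 marking values at the plates,

$$\frac{\partial\langle f\rangle}{\partial T_1}=\frac{K_1}{j}\big(\langle f\rangle-f_1\big),\qquad \frac{\partial\langle f\rangle}{\partial T_2}=\frac{K_2}{j}\big(f_2-\langle f\rangle\big). \tag{8}$$

Let $v_{\rm ch}(h)$ be the chord of the isobar, that is, the affine function through $(h_1,v_1)$ and $(h_2,v_2)$. Then

$$\begin{aligned}J&=\frac{N^2K_1K_2}{j^2}\Big[(\langle h\rangle-h_1)(v_2-\langle v\rangle)-(h_2-\langle h\rangle)(\langle v\rangle-v_1)\Big]\\&=\frac{N^2K_1K_2}{j^2}\,(h_2-h_1)\,\langle v_{\rm ch}-v\rangle.\end{aligned} \tag{9}$$

Suppose that an isobar is not straight. It then contains arbitrarily short arcs that are not straight. On such an arc, choose a maximal interval on which $v_{\rm ch}-v\neq0$, and take its end temperatures as the new $T_1,T_2$. The chord is unchanged, and $v_{\rm ch}-v$ now has one sign. Thus $J\neq0$, which proves necessity.

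Next, write the straight isobars as $v=\alpha(p)h+\beta(p)$. Choose $\varphi>0$ and $\psi$ with $\varphi'=\alpha\varphi$ and $\psi'=\alpha\psi+\beta$. Because $h_p=v$, the derivative of $(h-\psi)/\varphi$ with respect to $p$ at fixed $s$ vanishes. This is Eq. (7). Conversely, Eq. (7) gives $v=\varphi'\sigma+\psi'$, which is affine in $h$.

For sufficiency, note that $\sigma'=T/\varphi$ and $\sigma''=h_{ss}/\varphi$ are positive. For any state of uniform pressure, stationary or not, in any vessel, define $S^*$ and $T^*$ by

$$\sigma\!\left(\frac{S^*}{N}\right)=\frac1N\int d^3r\;n\,\sigma(s),\qquad T^*=\varphi(p)\,\sigma'\!\left(\frac{S^*}{N}\right). \tag{10}$$

Both $h$ and $v$ are affine in $\sigma$. Therefore $H=Nh(S^*/N,p)$ and $V=Nv(S^*/N,p)$. The inhomogeneous fluid thus has the same $U$, $V$ and $p$ as the equilibrium fluid of entropy $S^*$, and

$$U=Nu(S^*/N,V/N),\qquad dU=T^*dS^*-p\,dV. \tag{11}$$

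This completes the proof.

Equation (10) explains why $S^*$ was found not to be additive [8]. At a common pressure the additive quantity is $N\sigma(S^*/N)$. Up to constants, it is the potential enthalpy used in oceanography [17]. Since $\sigma$ is increasing and convex, Jensen's inequality gives

$$S^*\ge S_{\rm tot}\equiv\int d^3r\,n s. \tag{12}$$

For the ideal gas with constant heat capacity, $\sigma=e^{s/c_p}$ and $T^*=\langle T\rangle$, and we recover Ref. [8]. The class (7) is much larger. It contains every fluid with $u=\frac32pv$, such as the ideal quantum gases and the strongly interacting unitary Fermi gas [18] in their normal phases. It also contains the Noble–Abel stiffened gas, $u=c(p+p_0)(v-b)+u_0$, a standard model of liquids [19].

An ideal gas whose heat capacity varies with temperature lies outside the class. For the van der Waals gas with $u=ck_BT-a/v$ we have

$$h=(c+1)pv-cpb+\frac{(c-1)a}{v}-\frac{cab}{v^2}.$$

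Hence $S^*$ exists exactly when $a=0$, or when $b=0$ and $c=1$.

## V. The Clausius inequality for arbitrary driving

We now let $T_1$, $T_2$ and $p$ all vary at a finite rate. We ask for a smooth positive function $\Theta(T_1,T_2,p)$, with $\Theta(T,T,p)=T$, such that every periodic process satisfies

$$\oint\frac{q}{\Theta}\,dt\le0. \tag{13}$$

*Such a function exists if and only if Eq. (7) holds and $n\kappa/c_p$ depends on pressure alone. One may then take for $\Theta$ the stationary value of $T^*$, and every process that starts from a stationary state obeys*

$$\int\frac q\Theta\,dt\le\Delta S^*. \tag{14}$$

For a fluid of type (7) we have $Ts_t=\varphi\sigma_t$ and $c_pT_x=\varphi\sigma_x$. Equations (3) and (5) become

$$\sigma_t=(D\sigma_x)_x,\qquad D=\frac K{c_p},\qquad q=N\varphi\frac{d\langle\sigma\rangle}{dt}=T^*\frac{dS^*}{dt}. \tag{15}$$

Suppose first that $D=D(p)$. The equation is then linear, so $\tilde\sigma(x,t)=\frac12[\sigma(x,t)+\sigma(1-x,t)]$ is also a solution. It has the same $p$, $q$ and $S^*$ as the original one. At both plates it equals $(\sigma_1+\sigma_2)/2$. This is the stationary value of $\langle\sigma\rangle$, because stationary profiles of $\sigma$ are affine in $x$.

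Thus $\tilde\sigma$ describes the same fluid between two plates of equal temperature $\Theta(t)$. Its entropy balance is

$$\frac{d\tilde S_{\rm tot}}{dt}=\frac q\Theta+N\left\langle \frac{\tilde K\tilde T_x^2}{\tilde T^2}\right\rangle\ge\frac q\Theta ,$$

which gives Eq. (13). If the process starts from a stationary state, $\tilde\sigma$ is initially uniform and $\tilde S_{\rm tot}=S^*$. At the end $\tilde S_{\rm tot}\le S^*$, by Eq. (12). This gives Eq. (14).

Conversely, suppose that Eq. (13) holds. Quasistatic loops traversed in both directions show that $\text{đ}Q/\Theta$ is closed, so Eq. (7) follows from Sec. IV. On stationary states $\text{đ}Q/\Theta=(T^*/\Theta)\,dS^*$, so $T^*/\Theta$ is locally a function of $S^*$ alone. It equals one at equilibrium. Near equilibrium, $\Theta$ is therefore the stationary value of $T^*$. By Eq. (15),

$$\oint\frac q\Theta\,dt=\oint\frac{T^*-\Theta}{\Theta}\,dS^*. \tag{16}$$

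Keep $p$ fixed and let the plate temperatures oscillate weakly, as $e^{i\omega t}$, about such a state. Put $\rho(x)=1/D$ on the stationary profile and $\Phi=D\,\delta\sigma$. The linearized equation is $\Phi''=i\omega\rho\Phi$. The stationary response $\Phi_0$ is the affine function with the same boundary values, and we may choose it freely.

To second order in the amplitude, Eq. (16) is a positive multiple of ${\rm Re}(X\overline Y)$, where

$$Y=\langle\rho\Phi\rangle,\qquad X=\langle\rho(\Phi-\Phi_0)\rangle=-i\omega\langle\Gamma\rho\Phi\rangle .$$

Here $Y$ measures the oscillation of $S^*$, and $X$ that of $T^*-\Theta$. The function $\Gamma$ solves $-\Gamma''=\rho$ with $\Gamma(0)=\Gamma(1)=0$, and the last equality follows from two integrations by parts.

For small $\omega$ we have $\Phi=\Phi_0+O(\omega)$. Take $\Phi_0=x-x_0$, with $x_0=\langle x\rho\rangle/\langle\rho\rangle+O(\omega)$ fixed by $Y=0$. If $X\neq0$, adding a small complex constant of suitable phase to $\Phi_0$ makes ${\rm Re}(X\overline Y)$ positive, in violation of Eq. (13). Hence $X=0$, and the limit $\omega\to0$ gives

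$$\big\langle\Gamma\rho\,\big(x-\langle x\rho\rangle/\langle\rho\rangle\big)\big\rangle=0. \tag{17}$$

We expand this condition to first order in $T_2-T_1$. With $y=x-\frac12$ and $\gamma=-(T_2-T_1)(\partial\ln D/\partial T)_p$,

$$\rho=\rho_0(1+\gamma y),\qquad\Gamma=\rho_0\left(\tfrac14-y^2\right)\left(\tfrac12+\tfrac{\gamma y}6\right),\qquad\frac{\langle y\rho\rangle}{\langle\rho\rangle}=\frac\gamma{12}.$$

The left side of Eq. (17) is then $\rho_0^2\gamma\left(\frac1{240}+\frac1{720}-\frac1{144}\right)=-\rho_0^2\gamma/720$. Therefore $(\partial D/\partial T)_p=0$ in every state, as claimed.

For the monatomic ideal gas with conductivity $\kappa(T)$, the condition reads $\kappa\propto T$, which is the law for Maxwell molecules. With constant $\kappa$, the entropy $S^*$ exists but Eq. (13) fails for some cycles of the plate temperatures.

## VI. The second law at fixed plate temperatures

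Now only the piston is driven. *Every process that starts from a stationary state of volume $V_i$, and ends at the volume $V_f$ of a stationary state, obeys*

$$W\ge F^*(V_f)-F^*(V_i),\qquad dF^*=-p\,dV\ \text{ along stationary states}, \tag{18}$$

*in each of the following cases. The final state need not be stationary.*

**(a)** The equation of state, $T_1$ and $T_2$ are arbitrary, and $K=m(p)g(T)$ with $\nu(T)=d\ln g/d\ln T$ nonincreasing.

**(b)** The fluid is a real gas whose equation of state and conductivity tend, as $p\to0$, to those of an ideal gas of type (a), together with their derivatives in $T$ and $\ln p$. All pressures lie in an interval $P=[p_-,p_+]$. The values of $T_1$, $T_2$ and $p_+/p_-$ are arbitrary, and $p_+$ is below a positive threshold that depends on them.

**(c)** The conductivity is arbitrary, all pressures lie in a compact interval $P$, and $|T_2-T_1|$ is below a positive threshold. The thermal expansion does not vanish at $T_1$ for $p\in P$. The rectangle in the $(s,p)$ plane spanned by this piece of isotherm lies in the single-phase region.

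Case (a) includes ideal gases of any heat capacity with a power-law conductivity or with Sutherland's law, $\kappa\propto T^{3/2}/(T+T_S)$. It also includes liquids with constant $\kappa$ and constant positive expansion coefficient. Case (b) includes the van der Waals gas of Ref. [9], where the existence of a minimum principle was left open.

The proof uses a function $\Sigma(s,x)$ such that

$$\Sigma_s\big(\bar s(x,p),x\big)=\theta(x,p) \tag{19}$$

for all relevant $p$. In words, $\Sigma_s$ is the temperature of layer $x$ in that stationary state in which the layer has entropy $s$. Define

$$\mathcal F=N\langle u-\Sigma\rangle,\qquad\chi=1-\Sigma_s/T,\qquad w=\ln[T/\theta(x,p)].$$

By Eq. (19), $\chi$ vanishes wherever $w$ does, and in particular at both plates. Equation (3) and an integration by parts give

$$\frac{d\mathcal F}{dt}=-p\frac{dV}{dt}-\mathcal D,\qquad\mathcal D=N\left\langle KT_x\frac{d\chi}{dx}\right\rangle. \tag{20}$$

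Along stationary states Eq. (19) gives $d\mathcal F=-p\,dV$, so the stationary value of $\mathcal F$ is $F^*$. It remains to show that $\mathcal D\ge0$ and $\mathcal F\ge F^*(V)$.

**Case (a).** The factor $m(p)$ cancels in Eq. (4). As a function of the label $x$, the stationary temperature is thus unchanged by compression, and we take $\Sigma=\theta(x)s$. Now $\mathcal F$ is the ballistic free energy. The calculation that follows and the condition on $\nu$ are those of Ball and Knowles [12]. What we add in this case is that the deformation of the fluid enters only through the uniform factor $m(p)$.

With $\chi=1-e^{-w}$ and $T_x=e^w(\theta w_x+\theta')$,

$$\mathcal D=N\langle K\theta w_x^2\rangle+N\langle K\theta'w_x\rangle. \tag{21}$$

Let $R(x,w)=\int_0^w dy\,g(\theta e^y)/g(\theta)$, so that $K\theta'=jR_w$. Since $R$ vanishes at both plates, $\langle R_ww_x\rangle=-\langle R_x\rangle$. The last average in Eq. (21) is therefore

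$$\left\langle\frac{j\theta'}{\theta}\int_0^w\frac{g(\theta e^y)}{g(\theta)}\big[\nu(\theta)-\nu(\theta e^y)\big]dy\right\rangle .$$

Here $j\theta'\ge0$, and the inner integral is nonnegative for either sign of $w$. Hence

$$\mathcal D\ge N\langle K\theta w_x^2\rangle. \tag{22}$$

Comparing any profile with the stationary state of the same volume, whose pressure is $\bar p$, we find

$$\mathcal F-F^*=N\big\langle u-\bar u-\theta(s-\bar s)+\bar p(v-\bar v)\big\rangle\ge0. \tag{23}$$

The inequality expresses thermodynamic stability, and equality holds only in the stationary state. This proves case (a).

**Cases (b) and (c).** Here $\theta$ depends on $p$, so the choice $\Sigma=\theta s$ is no longer available. We regard the system as a member of a family with a parameter $\varepsilon$.

In case (c), $\varepsilon=T_2-T_1$. At $\varepsilon=0$ we have $\theta'=0$, so Eq. (21) gives Eq. (22) for any $K$. In case (b), $\varepsilon=p_+$. We measure $p$ and $K$ in units of $\varepsilon$, measure $v$ and $t$ in units of $1/\varepsilon$, and add $k_B\ln\varepsilon$ to $s$. Equation (3) keeps its form, $P$ becomes a fixed interval, and the limit $\varepsilon\to0$ is an ideal gas of type (a).

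In both limits, therefore, the profile $\theta_0(x)$ is independent of $p$ and Eq. (22) holds. Moreover $\partial\bar s/\partial p=-(\partial v/\partial T)_p\neq0$.

For small $\varepsilon$ the map $p\mapsto\bar s(x,p)$ thus has a smooth inverse $\hat p(s,x)$, with values in an open interval $P'\supset P$. Choose a smooth cutoff $\eta$ that equals one on $P$ and has compact support in $P'$. Define

$$\Sigma_s(s,x)=\theta_0(x)+\eta(\hat p)\,\big[\theta(x,\hat p)-\theta_0(x)\big], \tag{24}$$

and put $\Sigma_s=\theta_0$ where $\hat p$ is undefined. This function is smooth and satisfies Eq. (19) on $P$. As $\varepsilon\to0$ it tends to $\theta_0$ together with its derivatives.

By the maximum principle, $s$ stays within the range of values that it takes at the plates for $p\in P$, however fast the piston moves. For small $\varepsilon$, the points $(x,w,p)$ visited by all processes thus lie in one compact set. We choose this set so that its sections in $w$ are intervals containing zero.

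Regard $\chi$ as a function of $(x,w,p)$. Since $\langle d\chi/dx\rangle=0$, we may subtract $j$ from $KT_x$ in Eq. (20):

$$\mathcal D=N\big\langle\big[KTw_x+(Ke^w\theta'-j)\big]\big[\chi_ww_x+\chi_x\big]\big\rangle .$$

Both $Ke^w\theta'-j$ and $\chi_x$ vanish identically at $w=0$, by Eqs. (4) and (19). Each is therefore $w$ times a continuous function, and

$$\mathcal D=N\langle C_2w_x^2+C_1ww_x+C_0w^2\rangle. \tag{25}$$

This representation is exact, and the $C_i$ are continuous in $(x,w,p,\varepsilon)$. Let $\delta(\varepsilon)$ be the largest deviation of any $C_i$ from its value at $\varepsilon=0$. It tends to zero with $\varepsilon$. Let $c_0>0$ be the minimum of $K\theta_0$ at $\varepsilon=0$. Equation (22) and the Poincaré inequality $\pi^2\langle w^2\rangle\le\langle w_x^2\rangle$ give

$$\mathcal D\ge N\,[c_0-2\delta(\varepsilon)]\,\langle w_x^2\rangle. \tag{26}$$

Below a threshold in $\varepsilon$, this is nonnegative for all processes at once.

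Finally, the average in Eq. (23) acquires the term $-[\Sigma(s,x)-\Sigma(\bar s,x)-\theta(s-\bar s)]$. Its magnitude is at most $\frac12\max|\Sigma_{ss}|\,(s-\bar s)^2$, and $\Sigma_{ss}\to0$. By stability and compactness, the original terms are at least a fixed positive multiple of $(s-\bar s)^2+(v-\bar v)^2$. So $\mathcal F\ge F^*$ persists for small $\varepsilon$, which proves Eq. (18).

In all three cases, no cycle of the piston extracts work from the heat flow. At fixed volume $\mathcal F$ decreases in time, and the stationary state is its unique minimum.

## VII. The zeroth law and the internal wall

Consider an ideal gas of type (a) with constant heat capacity. Its stationary temperature $\Theta=\langle\theta\rangle$ does not depend on $V$. At uniform pressure $s-S^*/N=c_p\ln(T/T^*)$. Jensen's inequality gives $\langle\theta\ln(T/T^*)\rangle\le\langle\theta\ln(\theta/\Theta)\rangle$, so

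$$\mathcal F\ge U-\Theta S^*(U,V)+\text{const}, \tag{27}$$

with equality in stationary states. Together with Eq. (20), this yields

$$Q\le\Theta\,\Delta S^* \tag{28}$$

for every motion of the piston that starts from a stationary state. Thus the entropy of Ref. [8] does obey the Clausius inequality when $T_1$ and $T_2$ are held fixed.

At fixed $V$, the right side of Eq. (27) diverges as $U\to0$ and as $U\to\infty$. Since $\mathcal F$ decreases, $p\propto U$ stays in a compact interval, and the maximum principle then bounds $w$. Using $p/\bar p=T^*/\Theta$ and $\ln y\le y-1$, we obtain

$$\frac{\mathcal F-F^*}N=c_v(T^*-\Theta)-c_p\langle\theta w\rangle+k_B\Theta\ln\frac{T^*}{\Theta}\le c_p\langle\theta(e^w-1-w)\rangle .$$

The right side is at most a constant times $\langle w^2\rangle$. By Eq. (22) and the Poincaré inequality, it is at most a constant times $\mathcal D$. Hence $\mathcal F-F^*$ decays exponentially from any initial profile.

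Now insert a thin diathermic wall with no mass, friction or heat capacity, with $N_1$ particles on its left and $N_2$ on its right. It stays at $x_w=N_1/N$ and leaves Eq. (3) unchanged, so the relaxation result applies to it.

Let $\Theta_1$ and $\Theta_2$ be the means of $\theta$ over $[0,x_w]$ and $[x_w,1]$. Applying Eq. (27) to each compartment gives

$$\mathcal F\ge U_1+U_2-\Theta_1\,(S_1^*+rS_2^*)+\text{const},\qquad r=\Theta_2/\Theta_1. \tag{29}$$

The combination $S_1^*+rS_2^*$ introduced in Ref. [8] thus follows from the dynamics. The right side is smallest at $T_i^*=\Theta_i$ and $V_1/V_2=N_1/(rN_2)$, which is the state to which the system relaxes.

The parameter $r$ of the zeroth law, $T_2^*=rT_1^*$, is now known before the wall position is found. For constant $\kappa$ and $\tau=T_2/T_1$ we have $\theta=T_1\tau^x$, and

$$r=\frac{N_1}{N_2}\,\frac{\tau-\tau^{N_1/N}}{\tau^{N_1/N}-1}. \tag{30}$$

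To first order in $T_2-T_1$, the $\Theta_i$ reduce to the subsystem temperatures of Ref. [7].

## VIII. Ideal gas as a heat engine

Equation (18) is not a consequence of positive entropy production, because a heat flow can drive oscillations [20]. Two examples show that some condition on the conductivity is needed, and that the mass of the wall matters.

**A peaked conductivity.** Take an ideal gas with constant $c_p$ and conductivity $\kappa(T)$, fix $T_1\neq T_2$, and let $\delta\ln p=a_0\cos\omega t$. The linearized Eq. (3) is

$$i\omega(c_p\,\delta T-k_B\theta a_0)=(K\delta T)''.$$

Let $\Psi''=i\omega c_p\Psi/K$ with $\Psi(0)=\Psi(1)=1$. Multiplying by $1-\Psi$ and integrating gives $c_p\langle\delta T\rangle=k_Ba_0\langle\theta(1-\Psi)\rangle$. To order $a_0^2$, the work per cycle is

$$W=Nk_B\oint\langle T\rangle\,d\ln p=-\frac{\pi Nk_B^2a_0^2}{c_p}\,{\rm Im}\langle\theta\Psi\rangle. \tag{31}$$

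Choose $\kappa\propto T/(d+|T-T_0|)^2$, with $T_0=(T_1+T_2)/2$ and $d>0$. Put $\xi=d/(d+|\theta-T_0|)$, so that $K\propto\xi^2$. By Eq. (4), $\xi$ grows linearly in $x$ from a value $\xi_0$ at either plate to one at the center.

Choose $\omega$ so that $\xi^2\Psi_{\xi\xi}=\frac{10i}9\Psi$. The solution symmetric about the center is $\Psi=G(\xi)/G(\xi_0)$, where

$$G=\mu_+\xi^{\mu_-}-\mu_-\xi^{\mu_+},\qquad\mu_+=\frac{4+2i}3,\qquad\mu_-=-\frac{1+2i}3 .$$

The function $\theta-T_0$ is antisymmetric, and $\int_0^1G\,d\xi=(75+183i)/106\neq0$. As $d\to0$, therefore,

$$\langle\theta\Psi\rangle=T_0\langle\Psi\rangle=C\,\xi_0^{(1+2i)/3}\,[1+o(1)],\qquad C\neq0 .$$

The phase rotates without bound, so $W<0$ for suitable $d$. By continuity, the sign survives a slight rounding of the cusp in $\kappa$. This gas has an entropy $S^*$, yet it delivers work in a cycle.

**A heavy wall.** Return to the monatomic gas with constant $\kappa$, fixed plates and $T_2>T_1$, and give the internal wall a mass $M$. The pressure is uniform in each compartment. The stationary profile $T(z)$ is linear for every wall position $z_w$, and we use it as a coordinate.

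Put $T_w=T(z_w)$, $\ell_1=\ln(T_w/T_1)$ and $\ell_2=\ln(T_2/T_w)$. The stationary pressures are $p_i\propto N_i/\ell_i$, so the wall feels a spring constant $k>0$ about the position where $p_1=p_2=p$.

Define $\Lambda(T)=\ln(T/T_1)/\ell_1$ on the left and $\Lambda(T)=\ln(T_2/T)/\ell_2$ on the right. In a quasistatic displacement each layer keeps its value of $\Lambda$. Its $\ln T$ changes by $\Lambda\,d\ln T_w$, and its $\ln p$ by $-T\Lambda'\,d\ln T_w$. To first order in the wall velocity, the energy balance and the conservation of $N_i$ give the corrections

$$\kappa\,\delta T_{zz}=p\left(\tfrac52\Lambda+T\Lambda'\right)\frac{d\ln T_w}{dt},\qquad\delta(p_1-p_2)=p\int_{T_1}^{T_2}\frac{\Lambda'}T\,\delta T\,dT .$$

Here $\delta T$ vanishes at the plates, and $\delta T$ and $\delta T_z$ are continuous at the wall. Let $-Z''=\Lambda'/T$ with $Z(T_1)=Z(T_2)=0$. Two integrations by parts give an additional force $-\zeta\dot z_w$, where

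$$\zeta=\frac{ALp^2\,I}{\kappa T_w(T_2-T_1)},\qquad I=\int_{T_1}^{T_2}Z\left(\tfrac52\Lambda+T\Lambda'\right)dT. \tag{32}$$

Explicitly, $Z=\Lambda-B\tilde\Lambda$. The function $\tilde\Lambda$ is piecewise linear in $T$, vanishes at the plates and equals one at the wall. The constant $B$ makes $Z'$ continuous.

As $N_1/N\to0$ we have $\ell_1\to0$ and $B=1+O(\ell_1)$. In the left compartment $Z=O(\ell_1)$, so that compartment contributes $O(\ell_1)$ to $I$. For $T_2=3T_1$, with $\ell=\ln3$ and $y=T/T_2$,

$$\frac{\ell^2I}{T_2}\to\int_{1/3}^1\left[\ln y+\tfrac32\ell(1-y)\right]\left[\tfrac52\ln y+1\right]dy=\frac{5\ell^2-64\ell+64}{24}\approx-0.0115. \tag{33}$$

Thus $\zeta<0$ for small $N_1/N$.

For a displacement proportional to $e^{\lambda t}$, the response of the gas is a linear boundary value problem. It is uniquely solvable at $\lambda=0$, and hence analytic nearby. The wall therefore obeys $M\lambda^2+k+\zeta\lambda+O(\lambda^2)=0$, with a remainder independent of $M$. For large $M$ this equation has the roots

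$$\lambda=\pm i\sqrt{k/M}-\frac\zeta{2M}+O(M^{-3/2}),$$

whose real part is positive. The position selected by the minimum principle of Ref. [8] attracts a massless wall, but it can be unstable for a heavy frictionless one.

## IX. Conclusions

The equilibrium structure survives a heat flow under two exact conditions. The entropy $S^*$ exists precisely when $(\partial v/\partial h)_p$ depends on pressure alone, and the absence of interactions is neither necessary nor sufficient for this. The unrestricted Clausius inequality holds precisely when $n\kappa/c_p$ also depends on pressure alone. The slab then exchanges work and net heat exactly as if both plates had the temperature $\Theta$. At fixed plate temperatures, the minimum work principle can hold even when $S^*$ does not exist.

The assumption of uniform pressure leaves a wide range of rates. For a centimeter of air under ambient conditions, sound crosses the gap in about $30\,\mu$s, whereas heat diffuses across it in seconds.

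The fundamental relation (11) holds in any vessel, but we have proved the dynamical inequalities only for the slab heated through its plates. Conditions (a)–(c) are sufficient, and we have not evaluated the thresholds in (b) and (c). A necessary and sufficient condition for Eq. (18) remains open, as do extensions to volumetric heating, convection and phase coexistence.
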